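\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\def\bB{\mathbf{B}}
\def\bG{\mathbf{G}}
\def\bH{\mathbf{H}}
\def\bP{\mathbf{P}}
\def\bQ{\mathbf{Q}}

\begin{document}
\centerline{\Large\bf A SHORT PROOF OF THE PATH-WIDTH THEOREM}
\medskip
\centerline{\Large\bf FOR TWO-CONNECTED GRAPHS}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip

\begin{abstract}
\noindent
Dang and Thomas, and independently Huynh, Joret, Micek and Wood, showed that the $2$-connected
graphs excluding a given apex-forest and a given outerplanar graph as minors have bounded
path-width. We give a short proof. It uses only the excluded forest theorem, Menger's theorem for
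two paths, and basic properties of blocks.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and connected graphs are non-null. We write $|G|$ for the number of
vertices of $G$. If $X$ is a vertex or a subgraph of $G$, then $G\backslash X$ is the result of
deleting that vertex, or the vertices of that subgraph. A graph $G$ has an {\em $H$ minor} if it has
pairwise disjoint connected subgraphs, one for each vertex $v$ of $H$ and called the {\em node} of
$v$, such that the nodes of any two adjacent vertices are joined by an edge of $G$.
The {\em path-width} of $G$ is the least $w$ for which there is a sequence of subsets of $V(G)$, each
of size at most $w+1$, such that every vertex occurs in a non-empty interval of the sequence and the
ends of every edge occur together in some term.

Robertson and Seymour~\cite{RS1} showed that excluding a forest bounds the path-width. The sharp
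form below is due to Bienstock, Robertson, Seymour and Thomas~\cite{BRST}, and short proofs
appear in~\cite{Die,Sey}.

\begin{theorem}
\label{thm:forest}
If $T$ is a forest, then every graph of path-width at least $|T|-1$ has a $T$ minor.
\end{theorem}

An {\em apex-forest} is a graph that becomes a forest when a suitable vertex is deleted.
The following analogue of Theorem~\ref{thm:forest} was proposed by Seymour (see~\cite{Dean}) and
proved by Dang and Thomas~\cite{DT}, and independently by Huynh, Joret, Micek and Wood~\cite{HJMW}.
As shown in~\cite{DT}, it also settles a conjecture of Marshall and Wood~\cite{MW}.

\begin{theorem}
\label{thm:main}
For every apex-forest $P$ and every outerplanar graph $Q$ there is an integer $p$ such that each
$2$-connected graph of path-width at least $p$ has a $P$ minor or a $Q$ minor.
\end{theorem}

Both proofs are long. Dang and Thomas reduce to bounded tree-width by the grid theorem~\cite{RS5},
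develop a new kind of tree-decomposition, and classify the linkages between its bags.
Huynh et al.\ take a minimal $2$-connected graph with a large binary tree minor and find in it a
system of overlapping paths called a binary pear tree. They convert this into a tree of ears by a
case analysis, and finish with Ramsey arguments. Both papers also pass through two families of
universal graphs.

We give a proof that needs none of these devices. Like the earlier proofs it uses
Theorem~\ref{thm:forest}, which we apply once, to obtain a large tree minor.
It shows that $p=(3|P|)^{2(|P|+|Q|)}$ suffices.

Here is the plan. Let $G$ be $2$-connected, with a large tree minor and no $P$ minor. The key
observation is that $G$ has three disjoint $2$-connected subgraphs, each of which still has a large
tree minor and can be deleted without disconnecting $G$. Given any two vertices of $G$, Menger's
theorem then places two such subgraphs either in parallel or in series between them. An apex-forest
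is built from two smaller ones in parallel, and an outerplanar graph from two smaller ones in
series, so in either case we can apply induction inside the two subgraphs. Because they are disjoint
and $2$-connected, the two applications cannot interfere, and it does not matter where the
connecting paths attach.

Some ingredients have appeared before. Starting from a tree minor rather than a tree-decomposition
is the approach of~\cite{HJMW}. Our parallel and series outcomes correspond to the nested and split
ears of that paper, and our final induction follows the pattern of its Ramsey lemma for binary
trees. Marshall and Wood~\cite{MW} study the blocks that remain when a set of vertices is deleted,
using connectivity to attach them to that set, as we do in Lemma~\ref{lem:three}. Series and
parallel connections of rooted graphs are classical; Chudnovsky, Codsi, Divoux, Seymour and
Yepremyan~\cite{CCDSY} use them to study excluded minors within series-parallel graphs.
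Our contribution is to run the induction on disjoint non-separating $2$-connected subgraphs.

We find these subgraphs in Section~\ref{sec:nonsep}, connect them in Section~\ref{sec:joins}, and
carry out the induction in Section~\ref{sec:proof}.

\section{Non-separating Subgraphs}
\label{sec:nonsep}

The purpose of this section is to prove the key observation, Lemma~\ref{lem:three}.
We use two standard facts about a connected graph $H$. First, a connected subgraph that includes no
cutvertex of $H$ lies within one block of $H$. Second, if $B$ is a block of $H$, then each component of
$H\backslash B$ has exactly one neighbor in $B$.

\begin{definition}
A subgraph $B$ of a graph $G$ is {\em non-separating} if $G\backslash B$ is connected.
For a tree $T$, let $T^+$ be obtained from $T$ by adding a vertex, the {\em apex}, adjacent to all
vertices of $T$.

Fix a tree $F$ for the rest of the paper, and define trees $T_0,T_1,\ldots$ as follows. Let $T_0$ be the
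path on three vertices. Given $T_n$, obtain $U_n$ from $F$ by adding, for each $v\in V(F)$, a new copy of
$T_n$ and one edge from $v$ to that copy. Let $T_{n+1}$ consist of three disjoint copies of $U_n$ and
a new vertex with one neighbor in each copy. The unspecified ends of the new edges are chosen arbitrarily.
\end{definition}

\begin{lemma}
\label{lem:three}
Let $n\ge0$, and let $G$ be a $2$-connected graph with a $T_{n+1}$ minor and no $F^+$ minor. Then $G$ has
three pairwise disjoint non-separating $2$-connected subgraphs, each with a $T_n$ minor.
\end{lemma}

\begin{proof}
Since $G$ is connected, we may enlarge the nodes of the $T_{n+1}$ minor until they cover $V(G)$.
Take any one of the three copies of $U_n$, and let $H$ be the subgraph of $G$ induced by the union of its
nodes. It suffices to find one subgraph of the required kind inside $H$.
Both $H$ and $C:=G\backslash H$ are connected. Since $G$ is $2$-connected,
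\begin{itemize}
\item[$(*)$] for every $x\in V(H)$, every component of $H\backslash x$ has a neighbor in $C$.
\end{itemize}

For $v\in V(F)$, let $M_v$ be the subgraph of $H$ induced by the union of the nodes of the copy of $T_n$
attached to $v$. Both $M_v$ and $H\backslash M_v$ are connected. If every $M_v$ had a neighbor in $C$,
then contracting $C$, and contracting each $M_v$ together with the node of $v$, would give an $F^+$
minor. So there is a vertex $v$ such that $M:=M_v$ has no neighbor in $C$.

Let $x\in V(M)$. By $(*)$, every component of $H\backslash x$ meets the connected graph $H\backslash M$,
and hence there is only one component. Thus $M$ includes no cutvertex of $H$, and so it lies in a
block $B$ of $H$. This block has a $T_n$ minor. In particular it has at least three vertices, and so it is
$2$-connected. Finally, each component of $H\backslash B$ is a component of $H\backslash x$ for some
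$x\in V(B)$, and therefore has a neighbor in $C$ by $(*)$. Since $C$ is connected, so is $G\backslash B$.
\end{proof}

\section{Parallel and Series Joins}
\label{sec:joins}

We now define two ways of combining graphs. One generates the apex-forests that we need, and the
other generates the outerplanar graphs. The main result of the section, Lemma~\ref{lem:join}, finds
one of the two combinations between any two given vertices.

\begin{definition}
A {\em rooted graph} is a triple $\bG=(G,s,t)$, where $G$ is a connected graph and $s,t$ are distinct
vertices of $G$. We put $|\bG|=|G|$. We say that $(G,s,t)$ {\em contains} $(H,a,b)$ if $G$ has an $H$ minor with $s$
in the node of $a$ and $t$ in the node of $b$. This relation is transitive.

Let $\bG_1=(G_1,s_1,t_1)$ and $\bG_2=(G_2,s_2,t_2)$ be rooted graphs. Starting from the disjoint union of
$G_1$ and $G_2$, we form
\begin{itemize}
\item their {\em parallel join} by identifying $t_1$ with $t_2$ and adding the edge $s_1s_2$, and
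\item their {\em series join} by identifying $t_1$ with $s_2$ and adding the edge $s_1t_2$.
\end{itemize}
In both cases the roots of the join are $s_1$ and $t_2$, in this order.
\end{definition}

\begin{lemma}
\label{lem:basic}
Let $\bG$ be the parallel (respectively, series) join of $\bG_1$ and $\bG_2$. Then
\begin{itemize}
\item[\rm(i)] $\bG$ contains both $\bG_1$ and $\bG_2$, and
\item[\rm(ii)] if $\bG_i$ contains $\bH_i$ for $i=1,2$, then $\bG$ contains the parallel (respectively,
series) join of $\bH_1$ and $\bH_2$.
\end{itemize}
\end{lemma}

\begin{proof}
To find $\bG_i$ in the parallel join, contract $s_1s_2$. To find it in the series join, contract
$G_{3-i}$ to a single vertex. For (ii), take the nodes of both minors and unite the two that include the
identified vertex. The added edge of $\bG$ supplies the added edge of the join of $\bH_1$ and $\bH_2$.
\end{proof}

\begin{definition}
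A {\em cone} is a rooted graph $(T^+,r,z)$, where $T$ is a tree, $r\in V(T)$ and $z$ is the apex.
A {\em polygon} is a rooted graph $(H,a,b)$, where $H$ is either the single edge $ab$, or the graph of a
convex polygon that has $ab$ as a side and is triangulated by non-crossing diagonals.
\end{definition}

\begin{lemma}
\label{lem:split}
Every cone with at least three vertices is the parallel join of two cones with fewer vertices.
Every polygon with at least three vertices is the series join of two polygons with fewer vertices.
\end{lemma}

\begin{proof}
Given a cone $(T^+,r,z)$, delete from $T$ an edge $rr'$. The two resulting trees, each together with $z$,
form cones with roots $r,z$ and $r',z$, and these are as required.
Given a polygon $(H,a,b)$, let $abc$ be the triangle on the side $ab$. Deleting the edge $ab$ leaves two
polygons, with roots $a,c$ and $c,b$, that have only $c$ in common.
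\end{proof}

For sets of vertices or subgraphs $X$ and $Y$, an {\em $X$--$Y$ path} is a path that meets $X$ in
precisely its first vertex and $Y$ in precisely its last. By Menger's theorem, a $2$-connected graph has two
disjoint $X$--$Y$ paths whenever $X$ and $Y$ each have at least two vertices.

\begin{lemma}
\label{lem:join}
Let $n\ge0$, let $G$ be a $2$-connected graph with a $T_{n+2}$ minor and no $F^+$ minor, and let
$s,t\in V(G)$ be distinct. Then $(G,s,t)$ contains the parallel join or the series join of two rooted graphs
$(B_1,s_1,t_1)$ and $(B_2,s_2,t_2)$, where each $B_i$ is a $2$-connected subgraph of $G$ with a $T_n$ minor.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:three}, $G$ has a non-separating $2$-connected subgraph $B$ that has a $T_{n+1}$ minor
and avoids both $s$ and $t$. Let $z\in V(B)$ have a neighbor in $G\backslash B$.
By Lemma~\ref{lem:three} applied to $B$, there are disjoint $2$-connected subgraphs $B_1,B_2$ of $B$ that
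have $T_n$ minors, are non-separating in $B$, and avoid $z$. An edge at $z$ joins the connected graphs
$B\backslash B_i$ and $G\backslash B$, and so $G\backslash B_i$ is connected for $i=1,2$.

Let $R,R'$ be disjoint $B_1$--$B_2$ paths in $B$, and let $K=B_1\cup B_2\cup R\cup R'$.
Let $L,L'$ be disjoint $\{s,t\}$--$K$ paths in $G$, where $L$ runs from $s$ to a vertex $x$, and $L'$ from $t$ to
a vertex $y$.

\begin{claim}
\label{cl:ends}
The paths $L,L'$ can be chosen so that neither $B_1$ nor $B_2$ includes both $x$ and $y$.
\end{claim}

\noindent
Suppose that $x,y\in V(B_i)$. The connected graph $G\backslash B_i$ includes $s$ and $B_{3-i}$, and hence
includes an $(L\cup L')$--$K$ path $Z$. One of $L,L'$ passes through the first vertex of $Z$; replace its part
after that vertex by $Z$. We again have two disjoint $\{s,t\}$--$K$ paths, and now exactly one of them
ends in $B_i$. Claim~\ref{cl:ends} follows.
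\medskip

Choose $L,L'$ as in the claim. There are two cases, shown in Figure~\ref{fig:cases}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[font=\small]
\foreach \c in {0,3,7,10} \draw[fill=black!8] (\c,0) ellipse (0.75 and 0.9);
\foreach \c in {0,7} \node at (\c,0) {$B_1$};
\foreach \c in {3,10} \node at (\c,0) {$B_2$};
\draw[thick] (0,0.5)--(3,0.5) (0,-0.5)--(3,-0.5) (1.5,0.5)--(1.5,1.6) (1.5,-0.5)--(1.5,-1.6);
\draw[thick] (7,-0.5)--(10,-0.5) (7,0.5)--(7,1.9) (10,0.5)--(10,1.9) (7,1.45)--(10,1.45);
\foreach \c in {0,1.5,3,7,10} {\fill (\c,0.5) circle (2pt); \fill (\c,-0.5) circle (2pt);}
\fill (1.5,1.6) circle (2pt) (1.5,-1.6) circle (2pt) (7,1.9) circle (2pt) (10,1.9) circle (2pt);
\node[left] at (0,0.5) {$s_1$};  \node[left] at (0,-0.5) {$t_1$};
\node[right] at (3,0.5) {$s_2$}; \node[right] at (3,-0.5) {$t_2$};
\node[above] at (1.5,1.6) {$s$}; \node[below] at (1.5,-1.6) {$t$};
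\node[right] at (1.5,1.15) {$L$}; \node[right] at (1.5,-1.15) {$L'$};
\node[above] at (1.05,0.5) {$R$}; \node[below] at (1.05,-0.5) {$R'$};
\node[left] at (7,0.5) {$s_1$};   \node[left] at (7,-0.5) {$t_1$};
\node[right] at (10,0.5) {$t_2$}; \node[right] at (10,-0.5) {$s_2$};
\node[above] at (7,1.9) {$s$};    \node[above] at (10,1.9) {$t$};
\node[left] at (7,1.3) {$L$};     \node[right] at (10,1.3) {$L'$};
\node[above] at (8.5,1.45) {$W$}; \node[below] at (8.5,-0.5) {$R'$};
\end{tikzpicture}
\caption{The parallel join of Case 1 and the series join of Case 2.}
\label{fig:cases}
\end{figure}

\medskip
\noindent{\bf Case 1:} Both $R$ and $R'$ meet $\{x,y\}$.
We may assume that $x\in V(R)$ and $y\in V(R')$. Let $s_i$ and $t_i$ be the ends in $B_i$ of $R$ and $R'$,
respectively. In $K\cup L\cup L'$, contract $L$, $L'$, $R'$ and all but one edge of $R$.
This identifies $t$, $t_1$ and $t_2$, and makes $s_1$ adjacent to $s_2$. It also identifies $s$ with $s_1$ or $s_2$,
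and by symmetry we may assume the former. The result is the parallel join of $(B_1,s_1,t_1)$ and $(B_2,s_2,t_2)$.

\medskip
\noindent{\bf Case 2:} One of $R,R'$, say $R'$, avoids $\{x,y\}$.
We first arrange that one of $L,L'$ ends in $B_1$ and the other in $B_2$. If neither ends in the interior of
$R$, this holds by Claim~\ref{cl:ends}. If exactly one does, then the other ends in some $B_i$, and we extend
the first along $R$ to $B_{3-i}$. If both do, we extend them along $R$ away from each other.

Now $L,L',R'$ are pairwise disjoint, and none has an internal vertex in $B_1\cup B_2$. By symmetry we may assume
that $L$ ends at $s_1\in V(B_1)$ and $L'$ ends at $t_2\in V(B_2)$. Let $t_1\in V(B_1)$ and $s_2\in V(B_2)$ be
the ends of $R'$. The connected graph $G\backslash B$ includes $s$ and $t$, and hence includes an $L$--$L'$ path $W$.
This path avoids $K$, because $K$ is a subgraph of $B$. In $B_1\cup B_2\cup L\cup L'\cup R'\cup W$, contract
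$L$, $L'$, $R'$ and all but one edge of $W$. The result is the series join of $(B_1,s_1,t_1)$ and $(B_2,s_2,t_2)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We first prove a rooted version of the theorem. The tree $F$ stays fixed during the induction,
while the cone and the polygon vary.

\begin{lemma}
\label{lem:rooted}
Let $n\ge0$, let $\bP$ be a cone and let $\bQ$ be a polygon with $|\bP|+|\bQ|\le n+4$.
Let $G$ be a $2$-connected graph with a $T_{2n}$ minor and no $F^+$ minor. Then, for all distinct
$s,t\in V(G)$, the rooted graph $(G,s,t)$ contains $\bP$ or $\bQ$.
\end{lemma}

\begin{proof}
We use induction on $n$. If $\bP$ or $\bQ$ has only two vertices, then it is a single edge, and we
obtain it from any path between $s$ and $t$. This covers the case $n=0$. So let $n\ge1$ and $|\bP|,|\bQ|\ge3$,
and suppose that $(G,s,t)$ contains neither $\bP$ nor $\bQ$.

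By Lemma~\ref{lem:join}, $(G,s,t)$ contains a join of two rooted graphs $\bB_1$ and $\bB_2$, each of which is
$2$-connected, has a $T_{2n-2}$ minor, and has no $F^+$ minor. By Lemma~\ref{lem:basic}(i), neither of them contains
$\bP$ or $\bQ$.

If the join is parallel, use Lemma~\ref{lem:split} to write $\bP$ as the parallel join of smaller cones
$\bP_1$ and $\bP_2$. The induction hypothesis, applied to $\bP_i$ and $\bQ$, shows that $\bB_i$ contains $\bP_i$
for $i=1,2$. Then $(G,s,t)$ contains $\bP$ by Lemma~\ref{lem:basic}(ii), a contradiction.

If the join is series, write $\bQ$ as the series join of smaller polygons $\bQ_1$ and $\bQ_2$. The induction
hypothesis, applied to $\bP$ and $\bQ_i$, shows that $\bB_i$ contains $\bQ_i$ for $i=1,2$. Then $(G,s,t)$
contains $\bQ$ by Lemma~\ref{lem:basic}(ii), again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $|P|,|Q|\ge2$. Every non-null forest is a spanning subgraph of a tree. Every outerplanar graph can be
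drawn with its vertices in convex position and its edges as non-crossing segments. Hence, after adding edges to
$P$ and $Q$, we may assume that $P=F^+$ for a tree $F$, and that with suitable roots $P$ is a cone and $Q$ is a polygon.
Define the trees $T_i$ from this $F$, and let $n=|P|+|Q|-4$ and $p=|T_{2n}|-1$.

Let $G$ be a $2$-connected graph of path-width at least $p$ with no $P$ minor. By Theorem~\ref{thm:forest} it has a
$T_{2n}$ minor, and so by Lemma~\ref{lem:rooted} it has a $Q$ minor. This proves the theorem.

To bound $p$, note that $|T_0|+1=4$ and
\[
|T_{i+1}|+1=3|F|(|T_i|+1)+2\le 3|P|(|T_i|+1).
\]
Therefore $p\le4(3|P|)^{2n}\le(3|P|)^{2(|P|+|Q|)}$.
\end{proof}

\end{document}
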